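\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{{\bf x}}
\begin{document}

\title{\Large\bf Decoding Parameter Modulation at the Optimal Error Rate Without the Key or the Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou and Lai argued that a binary message carried by switching the parameters of a chaotic system can be read by adaptive control, if the intruder knows the equations and can build a synchronizing system that tolerates wrong parameter values. This paper removes both conditions and reaches the optimal error rate. We construct one adaptive decoder that is given only the bit clock. It applies to every analytic transmitter that sends random bits in a stationary regime and can be read by its authorized receiver on a noiseless channel. At every bit rate and every level of white Gaussian noise, its long-run error rate is almost surely no larger than that of the best receiver holding the key, up to an exchange of the two symbols. The same conclusion is proved for the Chua and Lorenz transmitters studied by Zhou and Lai. The general theorem fails for infinitely differentiable transmitters, and its learning time admits no uniform bound.
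\end{abstract}

\section{Introduction}

Synchronization of chaos~\cite{pc} has led to several proposals for private communication. In {\sl chaotic switching}~\cite{co,dkh}, each bit selects one of two parameter settings of an oscillator, and one variable of the oscillator is transmitted. The parameter values form the key.

Particular systems of this kind have been broken with return maps~\cite{perez}, generalized synchronization~\cite{yang} and measurements of signal power~\cite{alvarez}. Each such attack needs a statistic that happens to separate the two settings, and transmitters have been redesigned to defeat it~\cite{mb}. A more systematic approach is to fit the model~\cite{do,amb}. Zhou and Lai~\cite{zl} let adaptive control loops follow the modulated parameters, and demonstrated the attack numerically on Chua's circuit and the Lorenz system. Their general design is local in the parameters. It requires the equations, robust synchronization and slow modulation, and it gives no bound on the error rate. They ended by asking how security can be reconciled with robustness.

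Later work has given rigorous results on adaptive parameter recovery~\cite{nfa,carlson,abh} and on the reconstruction of switching signals~\cite{tl,gomez}. These start from known equations and impose excitation, nondegeneracy or distinguishability conditions. In statistics, the labels of a hidden Markov model with finitely many states can be recovered almost optimally without a parametric model~\cite{gkn}. That theory relies on dependence between the labels and breaks down for independent ones~\cite{agn}. Identifiability is also known for discrete-time switching models with analytic Gaussian transitions~\cite{bwl}. Neither theory covers a hidden deterministic flow driven by independent bits.

Here we ask whether the key gives any lasting advantage in error rate. Our assumptions are the following:
\begin{description}
\item (a) The intruder knows neither the parameters, nor the equations, nor the dimension of the transmitter, and has no plaintext.
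\item (b) The intruder knows the bit clock and receives the signal in white Gaussian noise of arbitrary strength.
\end{description}

We prove that for analytic transmitters the key gives no such advantage. To our knowledge, no earlier attack has been shown to reach the optimal error rate, even for a known model. The reason for the result is that a switch destroys the analyticity of the signal. In noise, an individual switch cannot be detected from this fact. One can, however, form a very noisy but nearly unbiased indicator of a switch. Time averages built from these indicators show how well any trial receiver agrees with the unknown message. They replace the local control surface of Ref.~\cite{zl} by a global one.

Several ingredients are borrowed: filters with vanishing moments for detecting singularities~\cite{mh}, Fourier estimators of the fraction of zero means in Gaussian noise~\cite{jin}, learning from ``same or different'' labels~\cite{bao}, learning from unbiased estimates of an unobserved loss~\cite{weissman}, and online gradient ascent~\cite{zink}. We prove what we need from each.

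\section{Decoding by adaptive control without a model}

\subsection{The transmitter and the result}

Take the bit duration as the unit of time. Call $[k,k+1)$ the $k$th {\sl slot}, and call the integer times {\sl ticks}. The transmitter is
\begin{equation}
\frac{d\x}{dt}={\bf F}_{m_k}(\x)\quad(k\le t<k+1),\qquad s=h(\x),
\label{tx}
\end{equation}
where $m_k=\pm1$ is the message. The key is contained in ${\bf F}_\pm$ and $h$.

A {\sl regime} is a probability law for the message and a solution of Eq.~(\ref{tx}), defined for all times and confined to a compact set $X$, that is stationary and ergodic under the shift $S$ by one slot. The {\sl past} consists of $\x(t)$ for $t\le0$ and $m_k$ for $k<0$. The message is {\sl fair} if $m_0,m_1,\dots$ are independent unbiased bits, independent of the past. The transmitter is {\sl analytic} if ${\bf F}_\pm$ and $h$ are real analytic near $X$.

We call a regime {\sl legible} if, for some integer $D_0\ge1$, the bit $m_0$ is almost surely a function of the past and of $s$ on $[0,D_0]$. This holds whenever an authorized receiver with a fixed delay makes no errors on a noiseless channel. It is a weaker requirement, since it allows the receiver to know the exact state.

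The received signal is
\begin{equation}
dY=s\,dt+\nu\,dW,
\end{equation}
where $W$ is an independent Wiener process. The quadratic variation of $Y$ reveals $\nu$, so we regard $\nu$ as known. Put $y_k(t)=Y(k+t)-Y(k)$ for $0\le t\le1$. The noise is independent from slot to slot, so the transmitter and the noise are jointly ergodic.

A receiver with delay $D\ge0$ announces $\hat m_k$ at the end of slot $k+D$. Even if it knows the equations, the key and the regime, and has listened forever, its error probability is at least the Bayes error
\begin{equation}
e_*=\tfrac12\Bigl(1-\E\bigl|\E[m_0\mid y_k,\ k\le D]\bigr|\Bigr).
\label{bayes}
\end{equation}
Let $e_N$ be the fraction of indices $0\le k<N$ with $\hat m_k\ne m_k$.

\begin{theorem}\label{main}
For each integer $D\ge0$ there is a randomized decoder with delay $D$, using only the clock and the signal received after time $0$, with the following property. For every analytic transmitter, every legible regime with a fair message and every $\nu\ge0$,
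\begin{equation}
\limsup_{N\to\infty}\,\min(e_N,1-e_N)\le e_*\qquad\text{almost surely}.
\label{goal}
\end{equation}
If $e_*<1/2$, then almost surely either $\limsup e_N\le e_*$ or $\limsup(1-e_N)\le e_*$.
\end{theorem}

Thus only one overall sign remains unknown. This is unavoidable, because exchanging ${\bf F}_+$ with ${\bf F}_-$ and inverting the message leaves the signal unchanged.

\subsection{Probing the switches}

Put $c_k=m_{k-1}m_k$, so that $c_k=-1$ marks a switch at tick $k$. A {\sl probe of level} $j\ge3$ is a function $\hat c_0$ of the increments of $Y$ in the window $[-1/j,1/j]$ such that
\[
|\hat c_0|\le\Lambda_j,\qquad \bar c_0:=\E[\hat c_0\mid s]\in[-1,1],
\]
where $\Lambda_j\ge1$ is a known constant. Its translates are $\hat c_k$ and $\bar c_k$, and we suppress $j$ in this notation. A sequence of probes is {\sl faithful} for a regime if, almost surely,
\begin{description}
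\item (F1) $\bar c_0\ge1-1/j$ when $c_0=1$, for all $j$ beyond some nonrandom level;
\item (F2) $\bar c_0\to-1$ as $j\to\infty$ when $c_0=-1$.
\end{description}

To build probes, set $\delta=j^{-2}$ and, for $0\le n\le j$, define
\begin{equation}
A_nz=\frac1\delta\int_0^\delta\sum_{i=0}^n(-1)^i\binom ni z(t-i\delta)\,dt .
\end{equation}
An $n$th difference is an $n$-fold integral of the $n$th derivative. Hence, if $n\ge1$ and $z^{(n-1)}$ is Lipschitz,
\begin{equation}
|A_nz|\le\delta^n\operatorname*{ess\,sup}_{[-n\delta,\delta]}|z^{(n)}|.
\label{diff}
\end{equation}
Applied to $dY$, the filter gives $\xi=A_ns+vZ$, where $Z$ is standard normal and $v^2=\nu^2\binom{2n}{n}/\delta$. The Fej\'er function
\[
\Gamma(z)=2\int_0^1(1-u)\cos(uz)\,du=\frac{2(1-\cos z)}{z^2}
\]
takes values in $[0,1]$ and satisfies $1-z^2/12\le\Gamma(z)\le4/z^2$. For a threshold $\theta>0$ let
\begin{equation}
\hat c_0=-1+4\int_0^1(1-u)\cos(u\xi/\theta)\,e^{u^2v^2/(2\theta^2)}\,du .
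\label{probe}
\end{equation}
Averaging the cosine over $Z$ cancels the exponential. Therefore
\begin{equation}
\bar c_0=2\Gamma(A_ns/\theta)-1,
\label{mean}
\end{equation}
whatever the noise level. Comparing Eq.~(\ref{probe}) with $2\Gamma(\xi/\theta)-1$ gives $|\hat c_0|\le2e^{v^2/(2\theta^2)}-1$, so we may take $\Lambda_j=e^{v^2/\theta^2}$.

\begin{lemma}\label{an}
The probes with $n=j$ and $\theta=e^{-j}$ are faithful for every regime in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $s_\pm(t)$ be the outputs of the two unswitched flows through $\x(0)$. We first show that almost surely they do not coincide near $t=0$. Given the past, each of the two constant words of length $D_0$ has probability $2^{-D_0}$. So for almost every past, both words keep the state in $X$ and both are read correctly. Their outputs are analytic on $[0,D_0]$. If these agreed near $0$ they would agree throughout, and the two values of $m_0$ could not both be read correctly.

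By compactness there are constants $R,B>0$ such that $s_\pm$ are holomorphic and bounded by $B$ in $|t|<2R$, for every $\x(0)\in X$. Cauchy's estimate and Eq.~(\ref{diff}) give, for $j>1/R$,
\begin{equation}
|A_js_\pm|/\theta\le e^jj^{-2j}Bj!\,R^{-j}\le B\bigl(e/(Rj)\bigr)^j.
\label{null}
\end{equation}
Without a switch, $s$ equals one of $s_\pm$ in the window, and (F1) follows from Eq.~(\ref{mean}).

With a switch, only the term $i=0$ of the filter sees the new bit, so
\[
A_js=A_js_{m_{-1}}+\frac1\delta\int_0^\delta(s_{m_0}-s_{m_{-1}})\,dt.
\]
The integrand is $at^\rho+O(t^{\rho+1})$ for some $a\neq0$ and some finite $\rho$. The last term is thus asymptotic to $aj^{-2\rho}/(\rho+1)$. Together with Eq.~(\ref{null}) this gives $|A_js|/\theta\to\infty$, which proves (F2).
\end{proof}

Analyticity is not needed if the intruder knows which derivative jumps.

\begin{lemma}\label{fin}
Let $\rho\ge1$. Suppose that $s$ is of class $C^{\rho-1}$, that $s^{(\rho)}$ is Lipschitz between switches with a fixed constant, and that at a switch it jumps by an almost surely nonzero amount $J$. Then the probes with $n=\rho+1$ and $\theta=j^{-2\rho-1}$ are faithful (take $\hat c_0=0$ for $j\le\rho$). If $\ln^+(1/|J|)$ is integrable over the event $c_0=-1$, then also
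\begin{equation}
\E\sup_j\,(\ln j)\,|\bar c_0-c_0|<\infty .
\label{logint}
\end{equation}
\end{lemma}

\begin{proof}
Put $J=0$ if there is no switch. The function $s-J\max(t,0)^\rho/\rho!$ has a Lipschitz $\rho$th derivative in the window. By Eq.~(\ref{diff}),
\begin{equation}
A_{\rho+1}s/\theta=Jj/(\rho+1)!+O(1/j),
\label{jump}
\end{equation}
with a nonrandom constant. This gives (F1) and (F2). At a switch it also gives $|\bar c_0-c_0|=O(1/j)$ once $j$ exceeds both $J^{-2}$ and a fixed level. The supremum in Eq.~(\ref{logint}) is therefore at most a constant plus $4\ln^+(1/|J|)$ at a switch, and it is bounded otherwise.
\end{proof}

\subsection{The control surface}

Let $\tau_j(t)$ be the point of $[1/j,1-1/j]$ nearest to $t$. The {\sl trimmed signal}
\[
y^{(j)}_k(t)=y_k(\tau_j(t))-y_k(1/j)
\]
omits the windows used by the probes, and it tends to $y_k$ as $j\to\infty$. The windows are disjoint. Consequently, given the transmitter and the whole trimmed signal, the $\hat c_k$ are independent with means $\bar c_k$.

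Let $f_k$ and $g_k$ be sequences in $[-1,1]$ computed from the trimmed signal. For a set $I$ of $L$ consecutive indices and a memory $1\le M\le L$, define the control surface
\begin{equation}
U(f,g)=\frac1{LM}\sum_{k\in I}\sum_{d=1}^M g_kf_{k-d}\,\hat c_{k-d+1}\cdots\hat c_k .
\label{U}
\end{equation}
The intruder can compute $U$. Since $c_{k-d+1}\cdots c_k=m_{k-d}m_k$, perfect probes would turn it into
\begin{equation}
U^*(f,g)=\frac1L\sum_{k\in I}m_kg_k\Bigl(\frac1M\sum_{d=1}^Mm_{k-d}f_{k-d}\Bigr).
\label{Ustar}
\end{equation}
Write $\langle\cdot\rangle$ for the average over $k\in I$, and put $\varepsilon_I=\langle|\bar c_k-c_k|\rangle$.

\begin{lemma}\label{surf}
For every message, every transmitted signal and every $\eta>0$,
\[
|U-U^*|\le M\varepsilon_I+M^2/L+\eta,
\]
except with probability at most $2\exp\bigl(-L\eta^2/(4M^2\Lambda_j^{2M})\bigr)$.
\end{lemma}

\begin{proof}
Condition on the transmitter and the trimmed signal. The mean $\bar U$ of $U$ is obtained by replacing each $\hat c$ by $\bar c$. Two products of numbers in $[-1,1]$ differ by at most the sum of the differences of their factors. Hence
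\[
|\bar U-U^*|\le\frac1L\sum_{k\in I}\ \sum_{i=k-M+1}^k|\bar c_i-c_i|\le M\varepsilon_I+M^2/L,
\]
where the last term accounts for the indices preceding $I$.

McDiarmid's inequality~\cite{mcd} concerns a function of independent variables that changes by at most $b_i$ when the $i$th variable changes. It states that the function deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2/\sum b_i^2)$. Here there are at most $2L$ variables. Each affects at most $M$ values of $k$, so $b_i\le2M\Lambda_j^M/L$.
\end{proof}

This already gives an attack of finite length on an arbitrary message. Run $K$ trial receivers with outputs $\pm1$ on the trimmed signal, for example copies of the authorized receiver on a grid of keys. For $M=1$, the number $(1-U^*(g,g))/2$ is the fraction of ticks at which $g$ misreads whether a switch occurred. By Lemma~\ref{surf}, with probability at least $1-\zeta$ the receiver that maximizes $U(g,g)$ has a fraction within
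\begin{equation}
\varepsilon_I+1/L+2\Lambda_j\sqrt{\ln(2K/\zeta)/L}
\label{finite}
\end{equation}
of the smallest one. At a fixed probe level, the record needed grows only linearly with the key length $\log_2K$, and no initial guess is required.

Reading switches is not yet enough for Theorem~\ref{main}, since one misread switch inverts all later bits. To hold the sign we shall fix one reference $f$ and let $M$ grow. The bracket in Eq.~(\ref{Ustar}) then tends to a constant, and $U$ becomes proportional to the correlation of $g$ with the message.

\subsection{The intruder system}

{\sl Trial receivers.} List all polynomials with rational coefficients in finitely many samples $y_k(t)$, with $k\le D$ and $t$ rational, and clip their values to $[-1,1]$. Call the results $g_1,g_2,\dots$. By inserting zero functions we arrange that $g_i$ uses no slot before $-i$. Put $\gamma_i=\E[m_0g_i]$.

The optimal decision in Eq.~(\ref{bayes}) can be approximated in $L^1$ by a continuous function of finitely many samples with values in $[-1,1]$. By the Weierstrass theorem on a large cube, it can then be approximated by some $g_i$. The list is closed under negation, so
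\begin{equation}
\sup_i\gamma_i=\sup_i(-\gamma_i)=1-2e_* .
\label{dense}
\end{equation}
Let $g_{i,k}^{(j)}$ be the value of $g_i$ on the trimmed signal shifted by $k$ slots.

{\sl Reference.} Draw independent numbers $\lambda_i$, uniform on $[0,2^{-i}]$, once and for all. Put
\[
f=\sum_i\lambda_ig_i,\qquad f^{(j)}_k=\sum_{i\le j}\lambda_ig^{(j)}_{i,k},\qquad \beta=\sum_i\lambda_i\gamma_i .
\]
The intruder does not know $\beta$. If $e_*<1/2$, some $\gamma_i$ is nonzero, and so $\beta\ne0$ almost surely.

{\sl Schedule.} Epoch $\ell$ consists of the indices $4^\ell\le k<4^{\ell+1}$. It is divided into $3\cdot2^\ell$ segments of length $L=2^\ell$. It uses the gain $\alpha=2^{-\ell/2}$ and the largest level $j\ge3$ with
\begin{equation}
j\Lambda_j^{\,j}\le\ell .
\label{level}
\end{equation}
This level tends to infinity with $\ell$. In the finitely many epochs for which it does not exist, the output is arbitrary.

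{\sl Control loop.} The adjustable parameters form a probability vector ${\bf w}=(w_1,\dots,w_j)$, reset to the uniform one at the start of each epoch. During a segment $I$ the decoder draws $\hat m_k=\pm1$, with fresh randomness, so that its mean is $\sum_iw_ig^{(j)}_{i,k}$. At the end of the segment it chooses the memory
\begin{equation}
M=\lceil\hat\varepsilon^{-1/2}\rceil,\qquad \hat\varepsilon=|\langle\hat c_k\rangle|+4/j .
\label{memory}
\end{equation}
It then computes $U_i=U(f^{(j)},g_i^{(j)})$ for $i\le j$ and updates
\begin{equation}
{\bf w}\leftarrow\Pi({\bf w}+\alpha{\bf U}),
\label{loop}
\end{equation}
where $\Pi$ is the Euclidean projection onto the probability vectors. All data are available in time for the next decision. Note that $1\le M\le j$.

The purpose of Eq.~(\ref{memory}) is to keep the memory shorter than the typical distance between missed switches. For a fair message $c_k$ has mean zero, so $\langle\hat c_k\rangle$ measures how many switches the probes are missing.

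\begin{theorem}\label{gen}
Let the message and a bounded signal $s$ be jointly stationary and ergodic, and let the probes be faithful. The conclusions of Theorem~\ref{main} hold for this decoder in each of two cases:
\begin{description}
\item {\rm(i)} the bits are independent and unbiased;
\item {\rm(ii)} the message has arbitrary unknown statistics, Eq.~(\ref{logint}) holds, and Eq.~(\ref{memory}) is replaced by $M=\lceil\sqrt{\ln j}\,\rceil$.
\end{description}
\end{theorem}

Theorem~\ref{main} follows from case (i) and Lemma~\ref{an}.

\begin{proof}
There is nothing to prove if $e_*=1/2$. Otherwise fix the $\lambda_i$ with $\beta\neq0$. All statements below hold almost surely.

Call a sequence $z_k\ge0$ {\sl negligible} if $N^{-1}\sum_{k<N}z_k\to0$. A quantity attached to a segment is assigned to each of its indices. Segments near $N$ have length $O(\sqrt N)$, so averaging over segments preserves negligibility.

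We use the following form of Maker's theorem~\cite{maker}. Let $\phi_n$ be uniformly bounded random variables tending to $0$. Let $n_k$ be possibly random integers such that $\{k:n_k<n\}$ has density zero for every $n$. Then
\begin{equation}
|\phi_{n_k}|\circ S^k\quad\text{is negligible.}
\label{mk}
\end{equation}
Indeed, by the ergodic theorem the upper limit of its averages is at most $\E\sup_{n'\ge n}|\phi_{n'}|$ for every $n$, and this bound tends to $0$.

{\sl Step 1: the noise averages out.} In all late segments, for all $i\le j$ and all $M\le j$,
\begin{equation}
|U_i-U_i^*|\le M\varepsilon_I+M^2/L+1/j,\qquad|\langle\hat c_k-\bar c_k\rangle|\le1/j .
\label{conc}
\end{equation}
In case (i) the $c_k$ are independent and unbiased, and we also have $|\langle c_k\rangle|\le1/j$. To see this, apply Lemma~\ref{surf} to the first inequality and McDiarmid's inequality to the other two. By Eq.~(\ref{level}), each fails with probability at most $2\exp(-2^\ell/(4\ell^4))$. Epoch $\ell$ involves at most $3\cdot2^\ell(\ell^2+2)$ inequalities, so the Borel--Cantelli lemma applies. As every $M\le j$ is covered, so is the one chosen from the data.

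{\sl Step 2: the memory is long, but not too long.} We claim that $M\varepsilon_I$ is negligible and that $\{k:M<n\}$ has density zero for each $n$. Faithfulness gives $\bar c_0\to c_0$, so $\varepsilon_I$ is negligible by Eq.~(\ref{mk}).

In case (i), (F1) implies $|\bar c_k-c_k|\le\bar c_k-c_k+2/j$ for large $j$. With Step 1 this yields
\[
\varepsilon_I\le\langle\hat c_k\rangle+4/j\le\hat\varepsilon\le|\langle\bar c_k\rangle|+5/j\le\varepsilon_I+6/j .
\]
It follows that $M\varepsilon_I\le\sqrt{\varepsilon_I}+\varepsilon_I$ and $M\ge(\varepsilon_I+6/j)^{-1/2}$. The first bound is negligible by the Cauchy--Schwarz inequality, and the second gives the statement about density.

In case (ii), $M\to\infty$. If $Q$ denotes the supremum in Eq.~(\ref{logint}), then $M\varepsilon_I\le2(\ln j)^{-1/2}\langle Q\circ S^k\rangle$. This is negligible by the ergodic theorem.

{\sl Step 3: the surface measures agreement with the message.} Put
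\[
\phi_n=\sup_{M\ge n,\ j\ge n}\Bigl|\frac1M\sum_{d=1}^Mm_{-d}f^{(j)}_{-d}-\beta\Bigr|,\qquad
\Delta_n=\sup_{j\ge n}|f_0^{(j)}-f| .
\]
The $g_i$ are continuous, so $\Delta_n\to0$ boundedly. Apply the ergodic theorem for $S^{-1}$ to $m_0f$, whose mean is $\beta$, and to $\Delta_{n'}$. It gives $\limsup_n\phi_n\le\E\Delta_{n'}$ for every $n'$. Hence $\phi_n\to0$.

Let $C_i=\langle m_kg_{i,k}^{(j)}\rangle$. By Eq.~(\ref{Ustar}),
\[
|U^*_i-\beta C_i|\le\langle\phi_{\min(M,j)}\circ S^k\rangle
\]
for every $i\le j$. Equations (\ref{mk}) and (\ref{conc}) and Step 2 now show that
\begin{equation}
\max_{i\le j}|U_i-\beta C_i|\quad\text{is negligible.}
\label{close}
\end{equation}

{\sl Step 4: a global Lyapunov function.} Fix $i$, let ${\bf e}_i$ be the $i$th unit vector, and consider an epoch with $j\ge i$. The function $V=|{\bf w}-{\bf e}_i|^2$ lies in $[0,2]$. Projection does not increase it, and $|{\bf U}|^2\le j\Lambda_j^{2j}\le\ell^2$. One update therefore gives
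\[
V_{\rm new}\le V-2\alpha\,(U_i-{\bf w}\cdot{\bf U})+\alpha^2\ell^2 .
\]
Summing over any initial run of segments in the epoch, we obtain
\[
\sum_IL\,(U_i-{\bf w}\cdot{\bf U})\le L\bigl(1/\alpha+\tfrac32\,2^\ell\alpha\ell^2\bigr)=2^{3\ell/2}\bigl(1+\tfrac32\ell^2\bigr).
\]
If a segment ends at $N$, these bounds for the epochs up to $N$ add up to $o(N)$. By Eq.~(\ref{close}),
\[
\beta\sum_IL\,C_i\le\beta\sum_IL\,{\bf w}\cdot{\bf C}+o(N).
\]
The sum on the left is $N\gamma_i+o(N)$, by the ergodic theorem and Eq.~(\ref{mk}). The weights do not depend on the decoder's draws of $\hat m_k$. The strong law for those draws therefore shows that the sum on the right is
\[
\sum_{k<N}m_k\hat m_k+o(N)=N(1-2e_N)+o(N).
\]
Values of $N$ inside a segment change this by $O(\sqrt N)$. Dividing by $N|\beta|$ and using Eq.~(\ref{dense}), we find
\[
\liminf_{N\to\infty}\ \operatorname{sgn}(\beta)\,(1-2e_N)\ge\sup_i\ \operatorname{sgn}(\beta)\,\gamma_i=1-2e_* .
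\]
This proves both conclusions. The overall sign of the decoded message is that of $\beta$.
\end{proof}

In the next two sections we verify the hypotheses for the transmitters attacked in Ref.~\cite{zl}, without assuming that any receiver works. A regime is called {\sl silent} if $s\equiv0$ almost surely.

\section{The example of Chua's circuit}

\subsection{The transmitter}

In the system of Ref.~\cite{dkh}, the message connects and disconnects a resistor across the diode:
\begin{align}
C_1\dot x_1&=(x_2-x_1)/R-H(x_1)-\mu_{m_k}x_1,\nonumber\\
C_2\dot x_2&=(x_1-x_2)/R+x_3,\label{chua}\\
L_0\dot x_3&=-x_2 .\nonumber
\end{align}
Here $s=x_1$, the conductances $\mu_\pm$ are different, and
\[
H(x)=G_1x+\tfrac12(G_0-G_1)\bigl(|x+B_p|-|x-B_p|\bigr),\qquad B_p>0.
\]
The breakpoints of $H$ put this circuit outside Lemma~\ref{an}. The jump of $\dot s$ at a switch is $\pm(\mu_+-\mu_-)s/C_1$, which can vanish, so Lemma~\ref{fin} does not apply directly either. A combination of the two probes handles both difficulties.

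\subsection{The intruder system}

\begin{proposition}
One decoder, independent of all circuit constants, satisfies Eq.~(\ref{goal}) in every nonsilent regime of Eq.~(\ref{chua}) with a fair message.
\end{proposition}

\begin{proof}
At level $j$ put
\[
\Gamma_1=\Gamma(j^3A_2s),\qquad\Gamma_2=\Gamma(e^jA_js),\qquad\Gamma_3=\Gamma(jA_0s),
\]
and let $\Psi=\Gamma_1[1-\Gamma_3(1-\Gamma_2)]\in[0,1]$. As a function of ${\bf a}=(A_2s,A_js,A_0s)$, it has the form $\int\cos(\omega\cdot{\bf a})\,d\pi(\omega)$, where $\pi$ is a finite signed measure of compact support. The measured vector $\xi$ equals ${\bf a}$ plus a centered Gaussian vector with known covariance $\Sigma$. Hence
\[
\hat c_0=-1+2\int\cos(\omega\cdot\xi)\,e^{\omega^T\Sigma\omega/2}\,d\pi(\omega)
\]
is a probe with $\bar c_0=2\Psi-1$. By Theorem~\ref{gen}, it remains to check faithfulness.

Suppose there is no switch. Then $\dot s$ is Lipschitz in the window, and Eq.~(\ref{diff}) gives $1-\Gamma_1=O(j^{-2})$. If $|s(0)|\ge B_p/2$, then $\Gamma_3=O(j^{-2})$. If $|s(0)|<B_p/2$, the state stays in the middle linear region for a fixed time on either side of $0$, and Eq.~(\ref{null}) gives $1-\Gamma_2=O(j^{-2})$. All constants are uniform on $X$. Thus $1-\Psi=O(j^{-2})$, which proves (F1).

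Suppose there is a switch. If $s(0)\ne0$, then $\Gamma_1\to0$ by Eq.~(\ref{jump}). If $s(0)=0$, then $A_0s=O(j^{-2})$ and $\Gamma_3\to1$. In that case the equations are linear near $\x(0)$. The proof of Lemma~\ref{an} then gives $\Gamma_2\to0$, unless the two flows produce the same $x_1(t)$ near $0$.

If they do, the last two equations in (\ref{chua}) show that they also produce the same $x_2$ and $x_3$. Subtracting the first equations gives $x_1\equiv0$, and then $x_2\equiv x_3\equiv0$. The origin is an equilibrium of both flows, so by ergodicity $\x(0)=0$ has probability zero in a nonsilent regime. Therefore $\Psi\to0$ almost surely at a switch, which proves (F2).
\end{proof}

\section{The example of the Lorenz system}

The transmitter of Ref.~\cite{co} is
\begin{equation}
\dot x_1=\sigma(x_2-x_1),\quad\dot x_2=rx_1-x_2-x_1x_3,\quad\dot x_3=x_1x_2-b_{m_k}x_3,
\label{lorenz}
\end{equation}
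with $s=x_1$. Reference~\cite{zl} uses $\sigma=16$, $r=45.6$ and the two values $4$ and $4.4$ of $b$. We allow any positive parameters with $b_+\ne b_-$. A different bit duration multiplies all right-hand sides by a constant, which does not affect the argument.

\begin{proposition}
Every nonsilent regime of Eq.~(\ref{lorenz}) is legible. For a fair message, the decoder of Theorem~\ref{main} therefore satisfies Eq.~(\ref{goal}).
\end{proposition}

\begin{proof}
Suppose the two flows from one state give the same $x_1(t)$ on a slot, and that this function is not identically zero. By the first equation they give the same $x_2$. By the second equation and analyticity they give the same $x_3$. The third equation then yields $(b_+-b_-)x_3\equiv0$. Hence $x_3\equiv0$ and $x_1x_2\equiv0$, so $x_2\equiv0$. The second equation becomes $rx_1\equiv0$, a contradiction.

The two outputs can thus agree only if $x_1\equiv x_2\equiv0$, that is, on the $x_3$ axis. This axis is invariant under both flows in both directions of time. By ergodicity it has probability zero in a nonsilent regime. Off the axis, $\x(0)$ and one slot of $s$ determine $m_0$.
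\end{proof}

Messages with unknown statistics can be treated as well. The signal is of class $C^2$, and its third derivative jumps by $\pm\sigma(b_+-b_-)x_1x_3$ at a switch. Lemma~\ref{fin} with $\rho=3$ and Theorem~\ref{gen}(ii) give Eq.~(\ref{goal}) in every regime in which $\ln|x_1(0)x_3(0)|$ is integrable.

\section{An example that resists decoding}

The last example shows that two features of Theorem~\ref{main} cannot be improved. Analyticity cannot be weakened to smoothness, and the limit cannot be replaced by a record of fixed length.

\begin{proposition}\label{sharp}
Fix $\nu>0$, $D$ and $\varepsilon>0$. For large $P$ there is a family of $2^P$ transmitters of class $C^\infty$, in legible regimes with fair messages and $e_*\le\varepsilon$, with the following property. If the transmitter is drawn uniformly from the family, every decoder with delay $D$ that is not told the draw has
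\[
\E\min(e_N,1-e_N)\ge\tfrac12-\varepsilon\qquad\text{for all }N\ge P .
\]
For any one prescribed $N\ge P$, the same holds for a family of polynomial transmitters.
\end{proposition}

\begin{proof}
Let $\varphi$, taken modulo $P$, be the phase of a harmonic oscillator on the unit circle, and let
\[
\dot\varphi=1,\qquad\dot u=4(m_k-u).
\]
Take $\varphi(0)$ uniform on $\{0,\dots,P-1\}$ and independent of the bits, and let $u$ be the bounded solution. This is a regime, because the product of a cyclic rotation and a Bernoulli shift is ergodic. In the second half of slot $k$ we have $m_ku\ge1-2e^{-2}>1/2$.

Choose smooth orthonormal pulses $\chi_0,\dots,\chi_{P-1}$ supported in $(1/2,1)$, and a smooth function $\psi$ equal to $\operatorname{sgn}u$ for $|u|\ge1/2$. For a key $\kappa\in\{\pm1\}^P$ and an amplitude $a$, set
\[
h=a\,\psi(u)\sum_p\kappa_p\,\chi_p(\varphi-p).
\]
In a slot that starts at phase $p$, the signal is $a\kappa_pm_k\chi_p$. The authorized receiver correlates with all the pulses, selects the correlation of largest modulus, and multiplies its sign by the corresponding $\kappa_p$. It makes no errors without noise. With noise it errs only if some noise component has modulus at least $a/2$. This has probability at most $2Pe^{-a^2/(8\nu^2)}$, which is below $\varepsilon/2$ for large $a$.

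Now draw $\kappa$ uniformly. The signs $\kappa_{\varphi(k)}m_k$, the phases and the noise are jointly independent of $\kappa$, and they determine the received signal. Hence $1-2e_N=\sum_p\kappa_pT_p$, where the vector $(T_p)$ is independent of $\kappa$ and $|T_p|\le\lceil N/P\rceil/N\le2/P$. Taking second moments gives $\E|1-2e_N|\le2/\sqrt P$. For $P\ge4/\varepsilon^2$ this proves the first claim, with $\varepsilon/2$ to spare.

For the second claim, replace each $h$ by a polynomial within $\eta$ of it on $X$. The vector fields are already affine. Each correlation moves by at most $\eta$, so for small $\eta$ the regime remains legible and $e_*\le\varepsilon$. By the Cameron--Martin formula and Pinsker's inequality, the joint law of the message and the record on $[0,N+D]$ moves by at most $\eta\sqrt{N+D}/(2\nu)$ in total variation. It suffices to make this less than $\varepsilon/2$.
\end{proof}

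\section{Discussion}

We have shown that an intruder with only the bit clock eventually reads an analytic switching transmitter as accurately as the best holder of the key who hears the same signal. In comparison with Ref.~\cite{zl}, the attack needs no model, no synchronization, no initial guess and no slow modulation. The local Lyapunov function is replaced by a global one, and the error rate reached is optimal.

Raising the dimension or the number of positive Lyapunov exponents does not prevent the attack, since neither enters the proof. Theorem~\ref{gen} refers only to the signal, so it also applies to systems with time delay. For instance, take $\dot s=-q_{m_k}s+G(s(t-\tau))$ with $G$ Lipschitz and $q_+\neq q_-$. Bounded positive stationary solutions satisfy Lemma~\ref{fin} with $\rho=1$.

The result has limits. It assumes a known clock, a stationary regime, instantaneous binary switching, no noise inside the transmitter, and observation in continuous time. The constants $\Lambda_j$ grow very quickly, so the universal decoder learns far too slowly to compete in practice with an attack tailored to a known circuit. Equation~(\ref{finite}) gives a bound for finite records, and Proposition~\ref{sharp} shows that no learning time serves all analytic transmitters. We have not determined the best learning time for a given transmitter.

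The results also bear on the conflict between robustness and security raised by Zhou and Lai. For analytic transmitters and an intruder with unlimited time, giving up robustness does not help, because legibility alone exposes the message. For smooth transmitters the conflict can be avoided as far as the bit error rate is concerned. The receiver in Proposition~\ref{sharp} tolerates noise and needs only the signs of its key parameters, yet an intruder does hardly better than guessing. That example is not offered as a cipher. It shows what a design must do to escape the present attack, which is to keep the switches from appearing as singularities of the signal.

\end{document}
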